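\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Xs}{\mathcal{X}_{\mathrm{stab}}}
\newcommand{\inte}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill{\bf QED}\par\medskip}

\begin{document}

\title{Parameter shifts and trapping balls:\\
A short proof of the criteria for rate-induced tipping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ashwin, Perryman and Wieczorek showed that, for a system undergoing a
parameter shift, each linearly stable equilibrium of the past limit
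determines a unique local pullback attractor. In one dimension they showed
that forward basin stability rules out rate-induced tipping of this
attractor, while two ways of violating it produce tipping. We give a short
proof of these results using only quadratic Lyapunov functions and
Gronwall's inequality. The pullback attractor is the common point of the
nested images of a ball. Its convergence to a stable future state is then a
finite-time condition, which survives perturbation of the input even when
the input has jumps. This one fact gives both tipping criteria and the
existence of a first critical rate. Two examples settle how the borderline
cases of the criteria must be read.
\end{abstract}

\section{Introduction}

A forced system can abandon a stable state because the forcing changes too
quickly, although the state never loses stability. This is known as
{\em rate-induced tipping}, or R-tipping \cite{AWVC}. Ashwin, Perryman and
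Wieczorek \cite{APW} made the notion precise for inputs that move from one
constant value to another. Their main result \cite[Thm 3.2]{APW} gives
criteria for the absence or presence of R-tipping in a scalar system in
terms of its bifurcation diagram. It is built on their theorem that a
unique pullback attractor issues from each stable past state
\cite[Thm 2.2]{APW}, and on tracking at small rates \cite[Lemma 2.3]{APW}.

The proofs in \cite{APW} use a fixed point of an integral operator,
perturbation results for non-autonomous linear equations, and persistence
of noncompact normally hyperbolic manifolds. The closest later treatment is
by Kiers and Jones \cite[Section 3]{KJ}. They extend the two conditions for
tipping to $\R^n$, starting from these same foundations and adding five
lemmas on early and late behaviour. Both arguments produce a rate at which
tracking fails, and do not address whether there is a first such rate.
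Alkhayuon and Ashwin \cite{AA} obtain set-valued pullback attractors, and
tracking at small rates, by comparison with the frozen flow. Other
approaches use compactification and invariant manifolds \cite{WXJ,WXA} or,
for maps, a fixed point in a sequence space and a graph transform
\cite{Kiers}.

This paper has three aims:
\begin{itemize}
\item[(a)] to obtain the pullback attractor and its tracking properties
without function spaces or invariant manifolds;
\item[(b)] to replace the separate estimates for the two tipping criteria
by one persistence lemma, which also supplies the critical rate;
\item[(c)] to prove directly that forward basin stability prevents tipping,
including for paths that pass through bifurcation points.
\end{itemize}
The individual tools are classical. Contraction in a quadratic norm as a
source of a unique bounded solution goes back to Demidovich (see
\cite{PPWN}), and nested images are the usual construction of pullback
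attractors \cite{KR}. Invariant balls for an adapted norm appear in
\cite{KJ,Kiers}. The Lyapunov function of Lemma~\ref{lem:slow} is standard
for slowly varying systems \cite[Section 9.6]{Khalil}, and step inputs
represent infinite rates in work on quadratic equations \cite{LNO}. Our
contribution is the short route through these tools. No result of the
papers cited is assumed.

Section~\ref{sec:track} works in any dimension and treats pullback
attractors, persistence and tracking. It ends with a short independent
proof of the pseudo-orbit theorem \cite[Thm 2.4]{APW}.
Section~\ref{sec:tip} proves the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:ex} contains the two examples, which are not needed for
the proof, and Section~\ref{sec:disc} has some closing remarks.

\subsection{The setting: parameter shifts and inputs with jumps}

Let $f\in C^2(\R^n\times\R,\R^n)$ and $\lambda_-<\lambda_+$. The class
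$\cP$ of {\em parameter shifts} consists of the $C^2$ maps
$\Lambda:\R\to(\lambda_-,\lambda_+)$ with $\Lambda(s)\to\lambda_\pm$ and
$\Lambda'(s)\to0$ as $s\to\pm\infty$. For a rate $r>0$ we study
\begin{equation}\label{eq:ode}
\dot x=f(x,\Lambda(rt)).
\end{equation}
Write $df$ for the derivative in $x$. Let $\Xs$ be the set of zeros
$(p,\lambda)$ of $f$, with $\lambda\in[\lambda_-,\lambda_+]$, at which all
eigenvalues of $df$ have negative real part. We keep two of the standing
assumptions of \cite{APW}.

\begin{asmp}\label{as}
Solutions of (\ref{eq:ode}) exist for all forward time, and there is no
bifurcation at $\lambda_\pm$. For $n=1$ the latter means that the zeros of
$f(\cdot,\lambda_\pm)$ are simple.
\end{asmp}

A {\em stable path} is a continuous curve $(X(s),\Lambda(s))$ in the
closure of $\Xs$ with limits $(X_\pm,\lambda_\pm)$ as $s\to\pm\infty$. Its
ends are called {\em $\Lambda$-connected}, and a solution {\em end-point
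tracks} the path if it tends to $X_\pm$ as $t\to\pm\infty$. A {\em stable
branch} is a $C^2$ curve of equilibria $(Z(\lambda),\lambda)$ that lies in
$\Xs$ except possibly at its ends.

It helps to allow more general forcing. An {\em input} is a piecewise
continuous map $\lambda:\R\to[\lambda_-,\lambda_+]$, and a
{\em transition} is an input with limits $\lambda_\pm$ at $\pm\infty$. We
write $\Phi^\lambda_{t,s}$, or $\Phi_{t,s}$, for the solution map from time
$s$ to time $t$ of
\begin{equation}\label{eq:input}
\dot x=f(x,\lambda(t)),
\end{equation}
wherever it is defined. Suppose the solution from $y$ lies in a compact set
$K$ during $[s,t]$, and let $L$ be a Lipschitz constant for $f$ on
$\{x:\mathrm{dist}(x,K)\le1\}\times[\lambda_-,\lambda_+]$. For any other
input $\mu$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
|\Phi^\mu_{t,s}(y)-\Phi^\lambda_{t,s}(y)|
\le Le^{L(t-s)}\int_s^t|\mu(\tau)-\lambda(\tau)|\,d\tau
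\end{equation}
provided the right side is less than $1$. Finally, if all eigenvalues of a
matrix $A$ have negative real part, then
\begin{equation}\label{eq:P}
P=\int_0^\infty e^{tA^{\top}}e^{tA}\,dt
\quad\mbox{is positive definite and}\quad A^{\top}P+PA=-\mathrm{Id},
\end{equation}
as one sees by differentiating the integrand.

\section{Pullback attractors and tracking}
\label{sec:track}

\subsection{Local pullback attractors from a trapping ball}

Near a stable equilibrium there is a ball that is trapped and contracted,
however quickly the input moves within a small range.

\begin{lemma}\label{lem:trap}
Let $(p,\mu)\in\Xs$. There are a norm $\|\cdot\|$, a ball
$D=\{x:\|x-p\|\le\rho\}$, a neighbourhood $J$ of $\mu$ and $\alpha>0$ with
the following property. If an input satisfies $\lambda([s,t])\subset J$,
then $\Phi_{t,s}(D)\subset D$, and for $x,y\in D$
\begin{align}
\|\Phi_{t,s}(x)-\Phi_{t,s}(y)\|&\le e^{-\alpha(t-s)}\|x-y\|,
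\label{eq:contract}\\
\|\Phi_{t,s}(x)-p\|^2&\le\rho^2e^{-\alpha(t-s)}
+\alpha^{-2}\sup_{s\le\tau\le t}\|f(p,\lambda(\tau))\|^2.
\label{eq:centre}
\end{align}
\end{lemma}

\proof Take $P$ from (\ref{eq:P}) with $A=df(p,\mu)$, and use the inner
product $\langle x,y\rangle=x^{\top}Py$. Then
$2\langle Az,z\rangle=-|z|^2$. By continuity of $df$ we can choose $\alpha$,
$D$ and $J$ so that $\langle df(x,\lambda)z,z\rangle\le-\alpha\|z\|^2$ on
$D\times J$ for all $z$. Integration along a segment gives
\begin{equation}\label{eq:onesided}
\langle f(x,\lambda)-f(y,\lambda),x-y\rangle\le-\alpha\|x-y\|^2
\qquad(x,y\in D,\ \lambda\in J).
\end{equation}
Shrink $J$ so that $\|f(p,\lambda)\|\le\alpha\rho/2$ on $J$. Along a
solution in $D$, (\ref{eq:onesided}) with $y=p$ shows that $w=\|x-p\|^2$
satisfies
$$
\dot w\le-2\alpha w+2\sqrt w\,\|f(p,\lambda(t))\|
\le-\alpha w+\alpha^{-1}\|f(p,\lambda(t))\|^2 .
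$$
The right side is negative at $w=\rho^2$, so solutions cannot leave $D$.
Integrating gives (\ref{eq:centre}), and (\ref{eq:onesided}) applied to two
solutions gives (\ref{eq:contract}). \qed

We call $(D,J)$ a {\em trap} at $(p,\mu)$. From now on we fix
$(X_-,\lambda_-)\in\Xs$ and a trap $(D_-,J_-)$ there.

\begin{theorem}\label{thm:pb}
For every transition $\lambda$, exactly one solution $x_\lambda$ of
(\ref{eq:input}) lies in $D_-$ for all sufficiently negative times.
Moreover:
\begin{itemize}
\item[(i)] $x_\lambda(t)\in D_-$ whenever $\lambda((-\infty,t])\subset J_-$;
\item[(ii)] $x_\lambda(t)\to X_-$ as $t\to-\infty$;
\item[(iii)] for each $t$ at which $x_\lambda$ is defined,
$\Phi_{t,s}(y)\to x_\lambda(t)$ as $s\to-\infty$, uniformly in $y\in D_-$.
\end{itemize}
\end{theorem}

\proof Take any $t_0$ with $\lambda((-\infty,t_0])\subset J_-$, and let
$t\le t_0$. By Lemma~\ref{lem:trap}, the compact sets
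$\Phi_{t,s}(D_-)\subset D_-$ are nested and their diameters tend to zero as
$s\to-\infty$. Let $x_\lambda(t)$ be their only common point. For
$t\le t'\le t_0$, the point $\Phi_{t',t}(x_\lambda(t))$ lies in
$\Phi_{t',s}(D_-)$ for all $s\le t$, so it equals $x_\lambda(t')$. Hence
$x_\lambda$ is a solution, which we continue past $t_0$.

Any solution that lies in $D_-$ at all early times lies in all of these
sets, and so equals $x_\lambda$. This proves uniqueness and (i). Letting
$s\to-\infty$ and then $t\to-\infty$ in (\ref{eq:centre}) gives (ii).
Statement (iii) holds for $t\le t_0$ by construction, and for later $t$
because $\Phi_{t,t_0}$ is defined and continuous near $x_\lambda(t_0)$.
\qed

We write $x_r$ for $x_\lambda$ when $\lambda(t)=\Lambda(rt)$. Thus $x_r$ is
the only solution of (\ref{eq:ode}) with past limit $X_-$. With
$U=\inte D_-$ and $T$ large, it is also the only solution that stays in $U$
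for $t<-T$, and it attracts $U$ in the pullback sense (iii). This is the
whole of \cite[Thm 2.2]{APW}.

\subsection{Persistence of a stable future limit}

\begin{lemma}\label{lem:persist}
Let $\lambda_k$ and $\lambda$ be transitions. Suppose that
$\lambda_k\to\lambda$ almost everywhere, and that
$\lambda_k(t)\to\lambda_\pm$ as $t\to\pm\infty$ uniformly in $k$. If
$x_\lambda$ has future limit $p$ with $(p,\lambda_+)\in\Xs$, then so does
$x_{\lambda_k}$ for all large $k$.
\end{lemma}

\proof Let $(D_+,J_+)$ be a trap at $(p,\lambda_+)$. Fix $t$ so large that
$x_\lambda(t)\in\inte D_+$ and $\lambda_k([t,\infty))\subset J_+$ for all
$k$. Using Theorem~\ref{thm:pb}(iii), fix $s<t$ so that
$\lambda_k((-\infty,s])\subset J_-$ for all $k$ and
$$
\Phi^\lambda_{t,s}(D_-)\subset\inte D_+ .
$$
Now $D_-$ is compact, and $\int_s^t|\lambda_k-\lambda|\to0$ by bounded
convergence. So (\ref{eq:gronwall}) gives
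$\Phi^{\lambda_k}_{t,s}(D_-)\subset D_+$ for large $k$. Since
$x_{\lambda_k}(s)\in D_-$ by Theorem~\ref{thm:pb}(i), this solution lies in
$D_+$ from time $t$ onwards. It tends to $p$ by (\ref{eq:centre}), applied
on $[\tau,2\tau]$ with $\tau\to\infty$. \qed

\subsection{Tracking of stable branches at small rates}

\begin{lemma}\label{lem:slow}
Let $(Z(\lambda),\lambda)$ be a branch that lies in $\Xs$ for all $\lambda$
in a compact interval $H$. For each $\epsilon>0$ there is $\delta>0$ with
the following property. Suppose that for $t\ge t_0$ the input is $C^1$,
takes values in $H$ and has $|\dot\lambda|\le\delta$. For a solution $x$
put $z(t)=x(t)-Z(\lambda(t))$. If $|z(t_0)|\le\delta$, then
$|z(t)|<\epsilon$ for all $t\ge t_0$. If also $\dot\lambda\to0$, then
$z\to0$ as $t\to\infty$.
\end{lemma}

\proof Take $P(\lambda)$ from (\ref{eq:P}) with
$A=df(Z(\lambda),\lambda)$. It is $C^1$ in $\lambda$, because the linear
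map $P\mapsto A^{\top}P+PA$ is invertible: its eigenvalues are sums of two
eigenvalues of $A$. Put $V=z^{\top}P(\lambda(t))z$. Uniformly over $H$ and
$|z|\le1$, the function $V$ is comparable to $|z|^2$, and
$$
\dot z=Az+O(|z|^2)+O(|\dot\lambda|),\qquad
\dot V=-|z|^2+O(|z|^3)+O(|\dot\lambda|).
$$
So there are $\beta,C,\eta>0$ such that $V\le\eta$ implies both
$|z|<\epsilon$ and $\dot V\le-\beta V+C|\dot\lambda|$. Choose
$\delta<\beta\eta/C$ so small that $|z|\le\delta$ implies $V\le\eta$. Then
$V$ never exceeds $\eta$, and the differential inequality gives $V\to0$
when $\dot\lambda\to0$. \qed

For $\lambda(t)=\Lambda(rt)$ we have $|\dot\lambda|\le r\sup|\Lambda'|$ and
$\dot\lambda\to0$. If $Z(\lambda_-)=X_-$ and $x=x_r$, then $z(t_0)\to0$ as
$t_0\to-\infty$. This recovers \cite[Lemma 2.3]{APW}:

\begin{corol}\label{cor:slow}
Suppose a path $(X(s),\Lambda(s))$ from $X_-$ to $X_+$ lies on a branch
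that is contained in $\Xs$, ends included. Given $\epsilon>0$, for all
small $r$ we have $|x_r(t)-X(rt)|<\epsilon$ on $\R$, and $x_r(t)\to X_+$ as
$t\to\infty$.
\end{corol}

\subsection{Tracking of arbitrary paths by pseudo-orbits}

An {\em $\epsilon$-pseudo-orbit} is a piecewise solution whose jumps are
smaller than $\epsilon$ and more than one time unit apart. The next result
is \cite[Thm 2.4]{APW}. It is not used later, and its proof does not
involve stability.

\begin{theorem}
Given a stable path $(X(s),\Lambda(s))$ and $\epsilon>0$, for all small $r$
there is an $\epsilon$-pseudo-orbit $y$ of (\ref{eq:ode}) with
$|y(t)-X(rt)|<\epsilon$ on $\R$.
\end{theorem}

\proof Since $X$ and $\Lambda$ have limits, they are bounded and share a
modulus of continuity $\omega$. For $j\in2\Z$ and $j\le t<j+2$ put
$y(t)=\Phi_{t,j}(X(rj))$. The point $X(rj)$ is stationary for the constant
input $\Lambda(rj)$. For small $r$, (\ref{eq:gronwall}) therefore gives
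$|y(t)-X(rt)|\le(2Le^{2L}+1)\,\omega(2r)$, with $L$ independent of $j$ and
$r$. This also bounds the jumps, and it tends to zero with $r$. \qed

\section{Rate-induced tipping in one dimension}
\label{sec:tip}

Now let $n=1$. For an equilibrium $p$ of the frozen system
$\dot x=f(x,\lambda)$, let $\B(p,\lambda)$ be the set of points whose
orbits converge to $p$. The next two definitions come from \cite{APW}.

\begin{defn}
There is {\em irreversible R-tipping} from $X_-$ on $\Lambda$ if, for some
$r_0>0$ and some $X_+$ that is $\Lambda$-connected to $X_-$, the future
limit of $x_r$ equals $X_+$ for $0<r<r_0$ and differs from $X_+$ for
$r=r_0$.
\end{defn}

\begin{defn}
A stable path is {\em forward basin-stable} if, for every $s\in\R$,
$$
I(s):=\overline{\{X(u):u<s\}}\subset\B(X(s),\Lambda(s)).
$$
\end{defn}

\begin{theorem}[{\cite[Thm 3.2]{APW}}]\label{thm:main}
Let $\Lambda\in\cP$, and let $(X(s),\Lambda(s))$ be a stable path whose ends
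$(X_\pm,\lambda_\pm)$ lie in $\Xs$.
\begin{enumerate}
\item If the path is forward basin-stable, then $x_r$ end-point tracks it
for every $r>0$. So there is no irreversible R-tipping from $X_-$ on
$\Lambda$.
\item Suppose the path lies on a single stable branch. Let $Y(\lambda)$,
$\lambda_0\le\lambda\le\lambda_+$, be a stable branch with
$Y_+:=Y(\lambda_+)\ne X_+$. Suppose that for some $u<v$ the point $X(u)$ is
in the basin of $(Y(\Lambda(v)),\Lambda(v))\in\Xs$. Then there is
irreversible R-tipping from $X_-$ on some $\tilde\Lambda\in\cP$, which can
be taken to be a reparametrization of $\Lambda$.
\item Suppose the path lies on a single stable branch, and
$X_-\in\B(Y_+,\lambda_+)$ for some $(Y_+,\lambda_+)\in\Xs$ that is not
$\Lambda$-connected to $X_-$. Then there is irreversible R-tipping from
$X_-$ on $\Lambda$ itself.
\end{enumerate}
In cases 2 and 3 the path is not forward basin-stable.
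\end{theorem}

Two readings that are left implicit in \cite{APW} are fixed here. First,
the stable equilibrium $Y(\Lambda(v))$ in case 2 is linearly stable. This
is automatic unless it is a bifurcation point at the end of its branch.
Second, the future limit at $r=r_0$ may be $\pm\infty$.
Section~\ref{sec:ex} shows that the theorem is false if either reading is
dropped.

Before the proof, we reduce R-tipping to failure of tracking at one rate.

\begin{lemma}\label{lem:crit}
\begin{itemize}
\item[(a)] Every solution of (\ref{eq:ode}) has a future limit in
$[-\infty,\infty]$. A finite limit is a zero of $f(\cdot,\lambda_+)$.
\item[(b)] For a path as in Corollary~\ref{cor:slow}, if $x_r$ fails to
converge to $X_+$ for some $r$, then there is irreversible R-tipping.
\end{itemize}
\end{lemma}

\proof (a) At late times, a level $c$ with $f(c,\lambda_+)\ne0$ can be
crossed in only one direction. It therefore cannot lie strictly between
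$\liminf x$ and $\limsup x$. Such levels are dense by Assumption~\ref{as},
so the limit $\ell$ exists. If $\ell$ is finite, then
$\dot x\to f(\ell,\lambda_+)$, which must be zero.

(b) The set of rates with $x_r\to X_+$ contains all small $r$, by
Corollary~\ref{cor:slow}. It is open, by Lemma~\ref{lem:persist} applied to
$\Lambda(r_kt)$ with $r_k\to r>0$. Its nonempty complement in $(0,\infty)$
thus has a least element $r_0$, and $x_{r_0}$ has a limit by (a). \qed

\proof {\bf (of Theorem~\ref{thm:main})}
{\em Case 1.} The intervals $I(s)=[a(s),b(s)]$ grow continuously with $s$
and contain $X_-$ and $X(s)$. Orbits of a scalar autonomous equation are
monotone, so forward basin stability gives
\begin{equation}\label{eq:sign}
(y-X(s))\,f(y,\Lambda(s))<0\qquad\mbox{for }y\in I(s),\ y\ne X(s).
\end{equation}
In particular $f(b(s),\Lambda(s))\le0\le f(a(s),\Lambda(s))$.

No solution $y(t)$ can leave $I(rt)$. If one left upwards, say, then
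$h(t)=y(t)-b(rt)$ would vanish at some $t_1$ and be positive on some
$(t_1,t_2]$. As $b$ is nondecreasing, on that interval we would have
$$
h(t)\le y(t)-y(t_1)=\int_{t_1}^tf(y(\tau),\Lambda(r\tau))\,d\tau
\le L\int_{t_1}^th(\tau)\,d\tau
$$
for a local Lipschitz constant $L$. Gronwall's inequality then gives
$h\le0$, a contradiction. Hence
$x_r(t)=\lim_{s\to-\infty}\Phi_{t,s}(X_-)$ lies in $I(rt)$ for all $t$.

So $x_r$ is bounded, and by Lemma~\ref{lem:crit}(a) it converges to a zero
$\ell$ of $f(\cdot,\lambda_+)$. Suppose $\ell>X_+$. By (\ref{eq:sign}),
$x_r$ is eventually strictly decreasing, so $X(rt)<\ell<x_r(t)$ for large
$t$. Since the intervals $I(s)$ grow, a fixed neighbourhood of $\ell$ lies
in $I(s)\cap(X(s),\infty)$ for all large $s$. Letting $s\to\infty$ in
(\ref{eq:sign}) gives $f(\cdot,\lambda_+)\le0$ on this neighbourhood, which
is impossible at a simple zero. The case $\ell<X_+$ is symmetric, so
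$\ell=X_+$.

\medskip
{\em Case 2.} Put $\nu=\Lambda(v)$. Replace $v$ by the last time at which
$\Lambda=\nu$. The hypothesis is unchanged, and now
$\Lambda(s)\in[\nu,\lambda_+]$ for $s\ge v$. Take $\delta$ from
Lemma~\ref{lem:slow} for the branch $Y$ over $[\nu,\lambda_+]$, with
$\epsilon=1$. The basin $\B(Y(\nu),\nu)$ is open, so by
Corollary~\ref{cor:slow} we can fix $r\le\delta/\sup|\Lambda'|$ such that
it contains $x_r(u/r)$. The frozen flow at $\nu$ brings this point within
$\delta$ of $Y(\nu)$ in some time $T>0$. Consider the transition
$\lambda=\Lambda\circ\sigma$, where
$$
\sigma(t)=\begin{cases}u+rt,&t<0,\\ v,&0\le t\le T,\\ v+r(t-T),&t>T.\end{cases}
$$
Then $x_\lambda(t)=x_r(t+u/r)$ for $t\le0$. Hence
$|x_\lambda(T)-Y(\nu)|\le\delta$, and $x_\lambda\to Y_+$ by
Lemma~\ref{lem:slow}.

Let $\sigma_k$ be smooth, nondecreasing, and equal to $\sigma$ except
within $1/k$ of $0$ and $T$. Then $\tilde\Lambda=\Lambda\circ\sigma_k$
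belongs to $\cP$. For large $k$, Lemma~\ref{lem:persist} shows that its
pullback attractor at rate $1$ tends to $Y_+\ne X_+$.
Lemma~\ref{lem:crit}(b), applied to the path
$(X\circ\sigma_k,\tilde\Lambda)$, gives irreversible R-tipping.

\medskip
{\em Case 3.} Let $\lambda$ be the step from $\lambda_-$ to $\lambda_+$ at
time $0$. Then $x_\lambda$ rests at $X_-$ until time $0$ and afterwards
converges to $Y_+$. Lemma~\ref{lem:persist} with $\lambda_k(t)=\Lambda(kt)$
shows that $x_r\to Y_+$ for large integers $r$. Since $X_+$ is
$\Lambda$-connected to $X_-$, we have $Y_+\ne X_+$, and
Lemma~\ref{lem:crit}(b) applies.

\medskip
Finally, forward basin stability is preserved under the reparametrizations
$\sigma_k$. So case 1 shows that it fails in cases 2 and 3. \qed

\section{Examples: two borderline cases}
\label{sec:ex}

\subsection{An example with a bifurcation point in case 2}

Take $[\lambda_-,\lambda_+]=[-1,3/2]$ and
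$$
f(x,\lambda)=x(\lambda-x^2-x^3)(x+2-\lambda).
$$
The branch $Z=\lambda-2$ is linearly stable, because along it
$df=Z\,[1+(1+Z)^2(1-Z)]<0$. A second stable branch $Y\ge0$, given by
$Y^2+Y^3=\lambda$, starts from a pitchfork at $(0,0)$. (Substituting
$\lambda=\kappa^5$ makes $Y$ a $C^2$ function of the parameter up to this
end.) The basin $\B(0,0)=(-1,\infty)$ contains $Z(5/4)=-3/4$. So a
non-monotonic shift with $\Lambda(u)=5/4$ and $\Lambda(v)=0$ meets every
hypothesis of case 2 except linear stability of $Y(\Lambda(v))$.

Yet no shift tips at any rate. The line $x=0$ is invariant, so $x_r<0$. The
limit of $x_r$ is not $-\infty$, since $f>0$ for large negative $x$. It is
not $0$, since $f<0$ on $(-1/4,0)$ for $\lambda$ near $\lambda_+$. By
Lemma~\ref{lem:crit}(a), it is the remaining zero $X_+=-1/2$.

\subsection{An example with an infinite limit at the critical rate}

Take $[\lambda_-,\lambda_+]=[0,1]$ and $\Lambda(s)=1/(1+e^{-s})$. Let $Z$
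be smooth, with $Z(1)=Z(0)+2$ and $Z'\le20$, and let it decrease
monotonically by $10$ over a short interval $[1/4,1/4+\eta]$. Writing
$z=x-Z(\lambda)$ and $m=1-\lambda$, put
$$
f(x,\lambda)=\frac{z(z+1)(z+2)(mz-1)}{(1+z^2)\sqrt{1+m^2z^2}} .
$$
This grows at most linearly in $z$, all its zeros are simple, and the
branches $z=0$ and $z=-2$ are stable. Case 3 applies to the first of them,
with $Y_+=X_+-2=X_-$.

For $r\le1/20$ we have $\dot z\ge f-1/4$, while $f\ge3/10$ at $z=-1/2$. So
$z>-1/2$ along $x_r$. Take $r=1/20$. If $\eta$ is small, the brief drop in
$Z$ carries $z$ above $9$, and hence $w=mz$ above $2$. While $w\ge2$ we have
$z\ge2$, $f\ge z/\sqrt5$ and $\dot m/m\ge-r$, so
$$
\dot w/w\ge1/\sqrt5-1/8-1/20>0 .
$$
Thus $x_{1/20}\to+\infty$, and $r_0\le1/20$. The limit of $x_{r_0}$ is then
at least $X_+-1/2$ and differs from $X_+$. No zero of $f(\cdot,1)$ has
these properties, so the limit is $+\infty$.

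\section{Discussion}
\label{sec:disc}

The argument is short because Lemma~\ref{lem:trap} places no condition on
the speed of the input. One trap therefore serves for all rates and for
inputs with jumps, for which the fate of the pullback attractor can be read
off from the frozen systems. Lemma~\ref{lem:persist} then does three jobs:
it smooths the jump in case 2, passes from infinite to finite rate in
case 3, and shows that the tracking rates form an open set. It also shows
that a finite limit at $r=r_0$ is an unstable equilibrium, in agreement with
the description of critical rates by Kuehn and Longo \cite{KL}. Indeed, a
stable limit would persist for slightly smaller rates.

The ordering of the real line enters only in case 1 and in
Lemma~\ref{lem:crit}(a). The constructions in cases 2 and 3 therefore give
loss of tracking in $\R^n$, as first shown by Kiers and Jones, together with
a least rate at which it occurs. Case 1 does not extend: a planar
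counterexample is given in \cite[Section 4]{KJ}.

\end{document}
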